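\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Le}{L_\eps}
\newcommand{\de}{d_\eps}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}

\begin{document}

\title[Transition layers by renewal]
{Transition layers of the stochastic Allen-Cahn equation
in equilibrium: a short proof by renewal}
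\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the invariant measure of the one-dimensional stochastic
Allen-Cahn equation with boundary values $-1$ and $1$, for weak noise and
for intervals that may be exponentially long. Otto, Weber, and
Westdickenberg determined the probability of additional transition layers
on the exponential scale, and showed that the location of the layer is
uniformly distributed above the logarithmic scale. We give a short,
self-contained proof of both theorems, for the same potentials and the
same range of lengths.

Cutting a path at the two ends of a layer yields an exact convolution
formula for the weight of the paths with a given number of layers. The two
factors in this formula are estimated by Poincar\'e's inequality and by
Gronwall's inequality. Neither large deviation theory nor results from
semiclassical analysis are used.
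\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equilibrium of the stochastic Allen-Cahn
equation
\begin{equation}\label{e:AC}
\partial_t u=\partial_x^2u-V'(u)+\sqrt{2\eps}\,\eta
\quad\text{on }(-\Le,\Le),\qquad u(t,\pm\Le)=\pm1,
\end{equation}
with space-time white noise $\eta$ and an even potential $V$ whose wells lie
at $\pm1$. Formally, the invariant measure gives a profile $u$ the weight
\[
\exp\Big(-\frac1\eps\int_{-\Le}^{\Le}
\Big(\frac12(\partial_xu)^2+V(u)\Big)\,dx\Big).
\]
Two effects govern the number of transitions between the wells. The first is
\emph{energy}: each transition costs at least
\begin{equation}\label{e:c0}
c_0:=\int_{-1}^1\sqrt{2V(y)}\,dy .
\end{equation}
The second is \emph{entropy}: there are about $\Le$ places to put it. One
therefore expects each transition beyond the first to contribute a factor
$\Le e^{-c_0/\eps}$, and no location to be preferred.

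Otto, Weber, and Westdickenberg \cite{OWW} proved both predictions. Our aim is
a much shorter proof of their two theorems. It rests on an identity in which
each transition does contribute one factor, namely a factor in a convolution
product.

\subsection{Set-up and notation}

We work under the hypotheses of \cite{OWW}.

\begin{assumption}\label{a:V}
The potential $V$ is smooth, even, and nonnegative. The point $1$ is the only
zero of $V$ in $(0,\infty)$, and also the only zero of $V'$ there. Moreover,
$V''(1)>0$, and there are $\beta>0$ and $C<\infty$ such that
$V(y)\ge y^{1+\beta}/C$ for $y\ge C$.
\end{assumption}

Thus $V$ decreases on $[0,1]$, increases to infinity on $[1,\infty)$, and
satisfies
\begin{equation}\label{e:quad}
\frac{1-|y|}{C}\le\sqrt{2V(y)}\le C\,(1-|y|)\qquad\text{for }|y|\le1 .
\end{equation}

The invariant measure $\mu_\eps$ of \eqref{e:AC} is the probability measure on
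$C([-\Le,\Le])$ with density proportional to
\begin{equation}\label{e:mu}
\exp\Big(-\frac1\eps\int_{-\Le}^{\Le}V(u)\,dx\Big)
\end{equation}
with respect to the Brownian bridge from $-1$ to $1$ with variance $\eps$ per
unit length \cite{Za}. As in \cite{OWW}, this description is the starting
point, and the dynamics play no further role.

\begin{definition}[Transition layers]
An interval $(x_-,x_+)$ on which $|u|<1$ is an up layer of $u$ if
$u(x_\pm)=\pm1$, and a down layer if $u(x_\pm)=\mp1$. We write $N(u)$ for the
total number of up and down layers.
\end{definition}

A continuous path on a compact interval has finitely many layers, and up and
down layers alternate. In particular, $N$ is odd for paths from $-1$ to $1$.

\begin{notation}
The letter $C$ stands for a finite positive constant that depends only on $V$
and may change from line to line. All estimates are meant for sufficiently
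small $\eps$. We write $A_\eps\ll B_\eps$ if $A_\eps/B_\eps\to0$ as
$\eps\downarrow0$, and $A_\eps\lesssim B_\eps$ if $A_\eps/B_\eps$ stays
bounded. The symbol $*$ denotes convolution of functions or measures on
$(0,\infty)$.
\end{notation}

\subsection{Main results}

Throughout, the system size satisfies
\begin{equation}\label{e:L}
1\ll\Le\lesssim e^{c_0'/\eps}\qquad\text{for some }c_0'<c_0 .
\end{equation}
The first theorem concerns the number of layers.

\begin{theorem}[\cite{OWW}]\label{t:layers}
Assume \eqref{e:L}, and let $n\in\N$ and $\gamma>0$. Then for all sufficiently
small $\eps$,
\[
\Le^{2n}\exp\Big(-\frac{2nc_0+\gamma}{\eps}\Big)
\le\mu_\eps(N\ge2n+1)\le
\Le^{2n}\exp\Big(-\frac{2nc_0-\gamma}{\eps}\Big).
\]
\end{theorem}

The second concerns their location.

\begin{theorem}[\cite{OWW}]\label{t:uniform}
Assume \eqref{e:L}, and let $|\log\eps|\ll\de\le\Le$. Then, uniformly over the
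closed intervals $J\subseteq[-\Le,\Le]$ of length $2\de$,
\[
\frac{\Le}{\de}\,\mu_\eps\big(\text{$u$ has an up layer contained in $J$}\big)
\longrightarrow1\qquad\text{as }\eps\downarrow0 .
\]
\end{theorem}

\begin{remark}\label{r:rate}
These are Theorems 1.5 and 1.9 in the arXiv version of \cite{OWW}. Our proof
also gives a rate in Theorem~\ref{t:uniform}: the error is at most
\[
C\,\frac{|\log\eps|}{\de}+\eps^{-C}\Le^2\,e^{-2c_0/\eps}.
\]
\end{remark}

\subsection{Methods: Loops, layers, and one convolution}

Remove the layers from a path that has $m$ of them. There remain $m+1$
\emph{loops}, each of which starts and ends at the bottom of one well and
never reaches the bottom of the other. At every cut the value of the path is
exactly $\pm1$, so the pieces interact only through the sum of their lengths.
The total weight of the paths with $m$ layers is therefore
\[
Z_m=a^{*(m+1)}*k^{*m},
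\]
evaluated at $2\Le$. Here $a(t)$ is the weight of the loops of length $t$, and
$k(d\ell)$ is the weight of the layers of length $\ell$.

We may subtract a constant from $V$ without changing $\mu_\eps$. With the right
constant, $a(t)$ converges to a limit $\alpha$ of order $\eps^{-1/2}$, and does
so on lengths of order one. The measure $k$ has mass $\kappa$ equal to
$e^{-c_0/\eps}$ up to powers of $\eps$, and its mean length is
$O(|\log\eps|)$. Hence $Z_m(2\Le)$ behaves like
$\alpha(2\Le\alpha\kappa)^m/m!$, which is Theorem~\ref{t:layers}.
Theorem~\ref{t:uniform} holds because $a$ is nearly constant.

The proof in \cite{OWW} works instead with a fixed grid, where the values of
the path are not known. It needs a tail bound for these values, large
deviation bounds that are uniform in them, several constrained energy
estimates, and reflections that remove the dependence on them. For
Theorem~\ref{t:uniform} it also needs a multiscale argument that produces
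hitting points of $\pm1$. None of these steps occurs below. Our outside tools
are the Markov properties of the Brownian bridge, It\^o's formula, and the
existence of an eigenbasis for a Sturm-Liouville operator.

\subsection{Background literature and related results}

Before \cite{OWW}, the measure $\mu_\eps$ was studied for logarithmic lengths
by Bertini, Brassesco, and Butt\`a \cite{BBB}, and for algebraic lengths by
Weber \cite{We}. We know of no proof of the two theorems in the full range
\eqref{e:L} other than the original one, but two later works are close.

Bertini, Butt\`a, and Di Ges\`u \cite{BBD} treat the quartic potential with
free boundary conditions. They obtain a large deviation principle for
$\Le\gg\eps^{-1}$, sharp prefactors for $\Le\gg\eps^{-2}$, and a Poisson limit
beyond the critical length. They use the ground state diffusion, following
Jona-Lasinio, Martinelli, and Scoppola \cite{JMS}, together with sharp
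semiclassical estimates.

Shapiro \cite{Sh} proves, in any dimension, that the number of passages between
shrinking neighborhoods of the wells is asymptotically Poisson at the critical
length. His method is the closest to ours: he also sorts Feynman-Kac paths by
the number of passages and uses the Dirichlet heat kernel of one well. His
factorization is asymptotic and requires estimates that exclude clusters of
passages. In one dimension one can cut at the points $\pm1$ themselves, and the
factorization becomes exact. Both \cite{BBD} and \cite{Sh} contain finer
results that we do not attempt to recover.

The ideas behind our steps are classical. The formula for $Z_m$ is a form of the
dilute instanton gas \cite{Co}, and splitting a path integral into well and
barrier factors is the path decomposition expansion of Auerbach and Kivelson
\cite{AK}. In probabilistic terms, Lemma~\ref{l:cut} is a last-exit
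decomposition. We prove it by looking in both directions from a point inside
the layer, as in Bismut's description of the excursion measure
\cite[Ch.~XII]{RY} and in transition path theory \cite{EV}. Laplace transforms
were used to find the logarithmic length of one-dimensional transition paths in
\cite{CGLM}. Lemma~\ref{l:well} is a crude form of the harmonic approximation
\cite{Si}, and Lemma~\ref{l:barrier} is a crude WKB estimate, in which $c_0$
enters through the inequality of Modica and Mortola \cite{MM}. Our contribution
is to combine these ideas in such a way that the crude forms suffice.

\subsection{Organization}

Section~\ref{s:det} states two lemmas on a linear ordinary differential
equation. Section~\ref{s:prob} states the cutting identity and the estimates on
$a$ and $k$. The theorems are deduced in Sections~\ref{s:layers}
and~\ref{s:uniform}, and the five lemmas are proved in Section~\ref{s:lemmas}.

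\section{Deterministic preliminaries}\label{s:det}

The operator associated with \eqref{e:mu} is
\[
H:=-\frac\eps2\,\frac{d^2}{dy^2}+\frac{V(y)}{\eps}.
\]
We fix a spectral threshold $\Lambda$ and a width $b$ by
\[
\Lambda:=\tfrac23\sqrt{V''(1)},\qquad b:=\sqrt{\eps/\Lambda}.
\]
Since $V(1\pm b)=(\frac98+o(1))\,\eps\Lambda$, the monotonicity of $V$ gives
\begin{equation}\label{e:outside}
V(y)\ge\eps\Lambda\qquad\text{whenever }\big||y|-1\big|\ge b .
\end{equation}

Loops are governed by $H$ on $L^2(-1,\infty)$ with a Dirichlet condition at
$-1$. Because $V$ tends to infinity, this operator has eigenvalues
$0\le\lambda_0\le\lambda_1\le\dots$ and an orthonormal basis of real
eigenfunctions $\phi_0,\phi_1,\dots$. These are smooth and lie in $H^1$, so they
are bounded. We set
\[
\alpha:=\phi_0(1)^2 .
\]

\begin{lemma}[One well]\label{l:well}
We have $\lambda_0\le\frac9{10}\Lambda$, $\lambda_1\ge\Lambda$, and
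$\alpha\ge\eps^{-1/2}/C$.
\end{lemma}

Layers are governed by $H$ between the wells. For $z\in\R$, let $\chi_z$ solve
\[
H\chi_z=z\chi_z\quad\text{on }[-1,1],\qquad\chi_z(-1)=0,\quad\chi_z'(-1)=1 .
\]

\begin{lemma}[The barrier]\label{l:barrier}
For $z<\Lambda$, the function $\chi_z$ is positive on $(-1,1]$, and
$\Gamma(z):=\eps/(2\chi_z(1))$ satisfies
\begin{align}
\Gamma(z)&=\int_{-\infty}^z\int_{-1}^1
\frac{\chi_\zeta(y)\,\chi_\zeta(-y)}{\chi_\zeta(1)^2}\,dy\,d\zeta,
\label{e:green}\\
\Gamma(z)&\le\eps^{-C}e^{-c_0/\eps}.\label{e:Gup}
\end{align}
Moreover, for all $0<\delta\le1/2$,
\begin{equation}\label{e:Glow}
\Gamma(-\delta/\eps)\ge\frac\delta C\,
\exp\Big(-\frac{c_0+C\delta|\log\delta|}{\eps}\Big).
\end{equation}
\end{lemma}

Both lemmas are proved in Subsection~\ref{ss:det}.

\section{Probabilistic preliminaries}\label{s:prob}

Let $\PP_y$ be the law of Brownian motion started at $y$ with variance $\eps$
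per unit length, and let $\E_y$ be its expectation. Let
$g_t(y):=(2\pi\eps t)^{-1/2}e^{-y^2/(2\eps t)}$, and let $\W_t^{y,y'}$ be the law
of the bridge from $y$ to $y'$ on $[0,t]$. We work with the unnormalized
measures
\[
Q_t^{y,y'}:=g_t(y'-y)\,M_t\,\W_t^{y,y'},\qquad
M_t:=\exp\Big(\lambda_0t-\frac1\eps\int_0^tV(u)\,dx\Big),
\]
and write $Q[F]$ for the integral of $F$ with respect to $Q$. From now on we
translate $[-\Le,\Le]$ to $[0,T]$, so that
\[
T=2\Le\qquad\text{and}\qquad\mu_\eps=Q_T^{-1,1}\big/\,Q_T^{-1,1}[1].
\]
We denote by $u_{[s,t]}$ the piece $u(s+\cdot)$, viewed as a path on $[0,t-s]$.
The letters $F$ and $G$ denote nonnegative measurable functions of a path of
arbitrary finite length. They may depend on that length.

\subsection{Markov properties}

Let $\theta$ be the first point at which $u$ leaves $(-1,1)$. For $|v|<1$, define
measures on $(0,\infty)$ by
\[
h_v^\pm(d\ell):=\E_v\big[M_\theta;\ \theta\in d\ell,\ u(\theta)=\pm1\big].
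\]
We use the following standard facts.

\begin{itemize}
\item[(P1)] The map $u\mapsto-u$ sends $Q_t^{y,y'}$ to $Q_t^{-y,-y'}$, and
$u\mapsto u(t-\cdot)$ sends $Q_t^{y,y'}$ to $Q_t^{y',y}$. Also,
$h_v^-=h_{-v}^+$.

\item[(P2)] For $0<x<t$, the map $u\mapsto(u_{[0,x]},u_{[x,t]})$ sends
$Q_t^{y,y'}$ to $\int_\R Q_x^{y,v}\otimes Q_{t-x}^{v,y'}\,dv$.

\item[(P3)] For $|v|<1$,
\[
Q_t^{v,y}\big[G(u_{[\theta,t]});\ \theta<t,\ u(\theta)=\pm1\big]
=\int_{(0,t)}Q_{t-\ell}^{\pm1,y}[G]\;h_v^\pm(d\ell).
\]

\item[(P4)] If $H\phi=z\phi$ on a closed interval $I$ with $v$ in its interior,
then $e^{(z-\lambda_0)x}M_x\,\phi(u(x))$, stopped when $u$ reaches
$\partial I$, is a local martingale under $\PP_v$.
\end{itemize}

Fact (P1) follows from the symmetries of Brownian motion and the evenness of
$V$. Facts (P2) and (P3) are the Markov and strong Markov properties of the
bridge (see \cite[Prop.~1]{FPY}), combined with the multiplicativity of $M$.
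Fact (P4) is It\^o's formula.

We define the \emph{layer weight} as the measure
\begin{equation}\label{e:k}
k(d\ell):=\frac1\ell\int_{-1}^1(h_v^-*h_v^+)(d\ell)\,dv
\qquad\text{on }(0,\infty).
\end{equation}
The following identity is the basis of both proofs.

\begin{lemma}[Cutting at a layer]\label{l:cut}
For $t>0$ and $y\in\{-1,1\}$,
\[
Q_t^{-1,y}\Big[\sum_{(x_-,x_+)}F(u_{[0,x_-]})\,G(u_{[x_+,t]})\Big]
=\int_{(0,t)}\int_0^{t-\ell}Q_s^{-1,-1}[F]\;Q_{t-\ell-s}^{1,y}[G]\;ds\,k(d\ell),
\]
where the sum runs over the up layers of $u$.
\end{lemma}

\subsection{The weights of loops and layers}

We define the \emph{loop weight} by
\[
a(t):=Q_t^{1,1}\big(u>-1\text{ on }[0,t]\big)
=Q_t^{1,1}(N=0)=Q_t^{-1,-1}(N=0).
\]
Thanks to the factor $e^{\lambda_0t}$ in $M_t$, it is essentially constant.

\begin{lemma}[Loops]\label{l:a}
We have $\eps^{-1/2}/C\le\alpha\le C\eps^{-1/2}$ and $a=\alpha(1+r)$, where
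\begin{equation}\label{e:r}
r\ge0,\qquad\int_0^\infty r\,dt\le C,\qquad r*r\le C .
\end{equation}
\end{lemma}

The next lemma says that a layer costs $c_0$, that its mean length is at most
logarithmic, and that confining it to any diverging length costs nothing more on
the exponential scale.

\begin{lemma}[Layers]\label{l:k}
The total mass $\kappa$ of $k$ satisfies
\begin{gather}
\eps^{C}e^{-c_0/\eps}\le\kappa\le\eps^{-C}e^{-c_0/\eps},\label{e:mass}\\
\int\ell\,k(d\ell)\le C\kappa\,|\log\eps|.\label{e:mean}
\end{gather}
Moreover, if $\ell_\eps\gg1$, then
\begin{equation}\label{e:short}
\eps\log k\big((0,\ell_\eps]\big)\longrightarrow-c_0 .
\end{equation}
\end{lemma}

The three lemmas of this section are proved in Subsections~\ref{ss:cut}
and~\ref{ss:weights}.

\section{Proof of Theorem~\ref{t:layers}: The number of layers}\label{s:layers}

For $m\ge0$, the weight of the paths with exactly $m$ layers is
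\[
Z_m(t):=Q_t^{-1,(-1)^{m+1}}(N=m)=Q_t^{1,(-1)^m}(N=m).
\]
We compute $Z_m$, bound it from both sides, and take a quotient.

\begin{proof}[Proof of Theorem~\ref{t:layers}]
\leavevmode

\step{1: The convolution formula}
Let $m\ge1$. Apply Lemma~\ref{l:cut} with $F=\one_{\{N=0\}}$ and
$G=\one_{\{N=m-1\}}$. Only the first layer can contribute to the sum, and the sum
equals $\one_{\{N=m\}}$. Hence $Z_m=a*k*Z_{m-1}$. Since $Z_0=a$, we obtain
\begin{equation}\label{e:conv}
Z_m=a^{*(m+1)}*k^{*m}.
\end{equation}

\step{2: Upper bound}
Since $T\ge1$, \eqref{e:r} provides a constant $C_1$, depending only on $V$, with
\[
\sup_{(0,T]}a*a\le C_1\alpha^2T\qquad\text{and}\qquad
\int_0^Ta\,dt\le C_1\alpha T .
\]
In \eqref{e:conv}, we bound one factor $a*a$ by its supremum and every other
factor by its mass on $(0,T]$. This gives
\begin{equation}\label{e:Zup}
Z_m(t)\le\alpha\,q^m\quad\text{for all $m\ge1$ and $t\le T$},\qquad
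\text{where }q:=C_1\alpha\kappa T .
\end{equation}
By Lemma~\ref{l:a}, \eqref{e:mass}, and \eqref{e:L},
\begin{equation}\label{e:q}
q\le\eps^{-C}\,T\,e^{-c_0/\eps}\longrightarrow0 .
\end{equation}
In particular, we may assume that $q\le1/2$.

\step{3: Lower bound}
From $a\ge\alpha$ we get $a^{*(m+1)}(t)\ge\alpha^{m+1}t^m/m!$. If we keep in
\eqref{e:conv} only the layers of length at most $T/(2m)$, then a length of at
least $T/2$ is left for the loops. Therefore
\begin{equation}\label{e:Zlow}
Z_m(T)\ge\frac{\alpha}{m!}
\Big(\frac{\alpha T}{2}\;k\big((0,\tfrac{T}{2m}]\big)\Big)^m .
\end{equation}

\step{4: Conclusion}
Fix an odd $m$. Summing \eqref{e:Zup} yields
\[
Z_m(T)\le Q_T^{-1,1}(N\ge m)=\sum_{j\ge0}Z_{m+2j}(T)\le2\alpha\,q^m .
\]
We have $\eps\log\alpha\to0$ by Lemma~\ref{l:a}. Using \eqref{e:Zlow} and
\eqref{e:short} on the left and \eqref{e:mass} on the right, we find
\[
\eps\log\big(T^{-m}\,Q_T^{-1,1}(N\ge m)\big)\longrightarrow-mc_0 .
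\]
The total mass of $Q_T^{-1,1}$ is $Q_T^{-1,1}(N\ge1)$. Subtracting the case $m=1$
from the case $m=2n+1$ thus gives
\[
\eps\log\big(T^{-2n}\,\mu_\eps(N\ge2n+1)\big)\longrightarrow-2nc_0 .
\]
As $T=2\Le$, this is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{t:uniform}: The location of the layer}
\label{s:uniform}

For $J=[j_-,j_+]\subseteq[0,T]$, let $\A_J$ be the event that $u$ has an up layer
contained in $J$. We show that its weight is nearly proportional to the length
$|J|$.

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
\leavevmode

\step{1: Upper bound}
Let $p(t):=Q_t^{1,1}[1]=Q_t^{-1,-1}[1]$. By \eqref{e:Zup},
\[
p(t)=\sum_{j\ge0}Z_{2j}(t)\le\alpha\big(1+2q^2+r(t)\big)\qquad\text{for }t\le T .
\]
Apply Lemma~\ref{l:cut} with $t=T$ and $y=1$. Let $F$ be the indicator of the paths
of length at least $j_-$, and $G$ that of the paths of length at least $T-j_+$. The
sum then counts the up layers in $J$, so it is at least $\one_{\A_J}$. With
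\eqref{e:r} we get
\begin{align*}
Q_T^{-1,1}(\A_J)
&\le\int_{(0,|J|)}\int_{j_-}^{j_+-\ell}p(s)\,p(T-\ell-s)\,ds\,k(d\ell)\\
&\le\alpha^2\kappa\,\big((1+2q^2)^2|J|+C\big).
\end{align*}

\step{2: Lower bound}
Now multiply both $F$ and $G$ by $\one_{\{N=0\}}$. The sum becomes the indicator of
$\A_J\cap\{N=1\}$. Using $a\ge\alpha$ and \eqref{e:mean}, we get
\begin{align*}
Q_T^{-1,1}(\A_J)
&\ge\int_{(0,|J|)}\int_{j_-}^{j_+-\ell}a(s)\,a(T-\ell-s)\,ds\,k(d\ell)\\
&\ge\alpha^2\int(|J|-\ell)_+\,k(d\ell)
\ge\alpha^2\kappa\,\big(|J|-C|\log\eps|\big).
\end{align*}

\step{3: Conclusion}
The two bounds show that for every $J$,
\[
\bigg|\frac{Q_T^{-1,1}(\A_J)}{\alpha^2\kappa\,|J|}-1\bigg|
\le C\Big(q^2+\frac{|\log\eps|}{|J|}\Big).
\]
For $|J|\ge2\de$, the right-hand side tends to zero. This applies in particular to
$J=[0,T]$, for which $\A_J$ contains every path from $-1$ to $1$. Dividing, we
obtain for $|J|=2\de$ that
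\[
\Big|\frac{\Le}{\de}\,\mu_\eps(\A_J)-1\Big|
\le C\Big(q^2+\frac{|\log\eps|}{\de}\Big).
\]
In view of \eqref{e:q}, this proves the theorem and Remark~\ref{r:rate}.
\end{proof}

\section{Proofs of the lemmas}\label{s:lemmas}

\subsection{Proofs of the deterministic lemmas}\label{ss:det}

We write $\|\cdot\|$ for the norm of $L^2(-1,\infty)$, and
\[
\En(\phi):=\int_{-1}^\infty\Big(\frac\eps2(\phi')^2+\frac V\eps\,\phi^2\Big)\,dy,
\qquad\phi\in H_0^1(-1,\infty),
\]
for the quadratic form of $H$.

\begin{proof}[Proof of Lemma~\ref{l:well}]
For the tent function $\phi(y)=(1-|y-1|/(2b))_+$, the integrals of $\phi^2$,
$(\phi')^2$, and $(y-1)^2\phi^2$ are $4b/3$, $1/b$, and $8b^3/15$. Since
$V''(1)=\frac94\Lambda^2$, Taylor's formula gives
\[
\lambda_0\le\frac{\En(\phi)}{\|\phi\|^2}
=\frac{3\eps}{8b^2}+\frac{V''(1)\,b^2}{5\eps}+o(1)
=\frac{33}{40}\Lambda+o(1)\le\frac9{10}\Lambda .
\]

If $\psi$ vanishes at one end of an interval $I$ of length $b$, then the
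Cauchy-Schwarz inequality gives $\int_I\psi^2\le\frac{b^2}2\int_I(\psi')^2$, that
is,
\[
\Lambda\int_I\psi^2\,dy\le\frac\eps2\int_I(\psi')^2\,dy .
\]
Given $\phi\in H_0^1(-1,\infty)$, we apply this to $\phi$ on $[-1,-1+b]$, and to
$\phi-\phi(1)$ on $[1-b,1]$ and on $[1,1+b]$. Everywhere else we use
\eqref{e:outside}. The result is
\begin{equation}\label{e:poincare}
\Lambda\,\big\|\phi-\phi(1)\one_{[1-b,1+b]}\big\|^2\le\En(\phi).
\end{equation}
Some normalized linear combination $\phi$ of $\phi_0$ and $\phi_1$ vanishes at $1$.
For it, \eqref{e:poincare} gives $\Lambda\le\En(\phi)\le\lambda_1$. For
$\phi=\phi_0$, \eqref{e:poincare} and the triangle inequality give
$1\le\sqrt{9/10}+\sqrt{2b\alpha}$. Hence $\alpha\ge1/(Cb)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:barrier}]
Let $z<\Lambda$, and write $\chi=\chi_z$ and $\tilde\chi(y):=\chi(-y)$.

\step{1: Positivity and two identities}
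Suppose that $\chi(y_0)=0$ for some $y_0\in(-1,1]$. Then
$\phi=\chi\one_{[-1,y_0]}$ satisfies $\phi(1)=0$ and $\En(\phi)=z\|\phi\|^2$, which
contradicts \eqref{e:poincare}. Hence $\chi>0$ on $(-1,1]$.

Since $V$ is even, $\tilde\chi$ solves the same equation as $\chi$, with
$\tilde\chi(1)=0$ and $\tilde\chi'(1)=-1$. Evaluating the constant Wronskian
$\chi'\tilde\chi-\chi\tilde\chi'$ at $1$ and at $0$ gives
\begin{equation}\label{e:wronski}
\chi(1)=2\chi(0)\chi'(0).
\end{equation}
The derivative $\dot\chi:=\partial_z\chi_z$ solves $(H-z)\dot\chi=\chi$ with
$\dot\chi(-1)=\dot\chi'(-1)=0$. Two integrations by parts yield
\[
\int_{-1}^1\chi\tilde\chi\,dy=\int_{-1}^1\tilde\chi\,(H-z)\dot\chi\,dy
=-\frac\eps2\,\dot\chi(1)=\chi(1)^2\,\Gamma'(z).
\]
For $z\le0$ the function $\chi$ is convex. Thus $\chi'\ge1$, $\chi(y)\ge y+1$, and
$\chi''(y)\ge2|z|(y+1)/\eps$. It follows that $\Gamma(z)\to0$ as $z\to-\infty$, and
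\eqref{e:green} is proved.

\step{2: Proof of \eqref{e:Gup}}
By \eqref{e:wronski}, we need a lower bound for $P:=\chi\chi'$ at $0$. On
$[-1,-1+b]$ we compare $\chi$ with
\[
\sigma(y):=\frac b{\sqrt2}\,\sin\frac{\sqrt2\,(y+1)}{b},\qquad
\text{which solves }\ \sigma''=-\frac{2\Lambda}\eps\,\sigma .
\]
Since $\sqrt2<\pi/2$, both $\sigma$ and $\sigma'$ are positive on $(-1,-1+b]$. There,
\[
(\chi'\sigma-\chi\sigma')'
=\frac2\eps\Big(\frac V\eps+\Lambda-z\Big)\chi\sigma\ge0,
\]
and so $\chi'\sigma\ge\chi\sigma'$. Hence $\chi/\sigma$ increases from its limit $1$ at
$-1$. This gives $\chi\ge\sigma$ and then $\chi'\ge\sigma'$. In particular,
$P(-1+b)\ge b/C$.

On $[-1+b,0]$, we use \eqref{e:outside} and $A^2+B^2\ge2AB$ to get
\[
P'=(\chi')^2+\frac{2(V-\eps z)}{\eps^2}\,\chi^2
\ge\frac2\eps\sqrt{2(V-\eps\Lambda)}\;P .
\]
By \eqref{e:c0} and \eqref{e:quad},
\[
2\int_{-1+b}^0\sqrt{2(V-\eps\Lambda)}\,dy
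\ge2\int_{-1+b}^0\Big(\sqrt{2V}-\frac{2\eps\Lambda}{\sqrt{2V}}\Big)\,dy
\ge c_0-C\eps|\log\eps| .
\]
Gronwall's inequality now gives $P(0)\ge\eps^Ce^{c_0/\eps}$, and \eqref{e:Gup} follows.

\step{3: Proof of \eqref{e:Glow}}
Let $z=-\delta/\eps$ and $\rho:=\sqrt{2V+2\delta}$, so that
$\eps^2\chi''=\rho^2\chi$. On $[-1,0]$ we have $\chi'\ge0$ and $\rho'\ge0$. Therefore
$Y:=\chi+\eps\chi'/\rho$ satisfies
\[
Y'=\frac\rho\eps\,Y-\frac{\eps\chi'\rho'}{\rho^2}\le\frac\rho\eps\,Y,
\qquad Y(-1)=\frac{\eps}{\sqrt{2\delta}} .
\]
By \eqref{e:wronski}, the inequality $4AB\le(A+B)^2$, and Gronwall's inequality,
\[
\chi(1)\le\frac{\rho(0)}{2\eps}\,Y(0)^2
\le\frac{C\eps}{\delta}\exp\Big(\frac1\eps\int_{-1}^1\rho\,dy\Big).
\]
Finally, \eqref{e:quad} gives
\[
\int_{-1}^1\rho\,dy-c_0=\int_{-1}^1\frac{2\delta\,dy}{\rho+\sqrt{2V}}
\le\int_{-1}^1\frac{C\delta\,dy}{\sqrt\delta+1-|y|}\le C\delta|\log\delta| .
\qedhere
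\]
\end{proof}

\subsection{Proof of the cutting identity}\label{ss:cut}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
A Brownian bridge almost surely revisits each boundary value arbitrarily close to the
corresponding endpoint. Hence almost surely no layer begins at $0$ or ends at $t$. Set
\[
S_x:=\frac{F(u_{[0,x_-]})\,G(u_{[x_+,t]})}{x_+-x_-}
\]
if $x$ lies in an up layer $(x_-,x_+)$, and $S_x:=0$ otherwise. The sum in the lemma
equals $\int_0^tS_x\,dx$.

Fix $x\in(0,t)$. It lies in an up layer exactly when $v:=u(x)\in(-1,1)$, the path read
from $x$ to the right leaves $(-1,1)$ through $1$, and the path read from $x$ to the
left leaves $(-1,1)$ through $-1$. The distances to these exits are
$\ell_\pm=|x_\pm-x|$. We split the path at $x$ by (P2), reverse the left piece by (P1),
and apply (P3) to both pieces. Since $Q_s^{-1,-1}$ is invariant under reversal, we obtain
\[
Q_t^{-1,y}[S_x]=\int_{-1}^1\ \iint\limits_{\ell_-<x,\ \ell_+<t-x}
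\frac{Q_{x-\ell_-}^{-1,-1}[F]\;Q_{t-x-\ell_+}^{1,y}[G]}{\ell_-+\ell_+}
\;h_v^-(d\ell_-)\,h_v^+(d\ell_+)\,dv .
\]
Now integrate over $x$, using Tonelli's theorem, and put $s=x-\ell_-$ and
$\ell=\ell_-+\ell_+$. The constraints become $0<s<t-\ell$, and the integrand depends on
$(v,\ell_-,\ell_+)$ only through $\ell$. The claim follows from the definition
\eqref{e:k} of $k$.
\end{proof}

\subsection{Proofs of the estimates on loops and layers}\label{ss:weights}

\begin{proof}[Proof of Lemma~\ref{l:a}]
For $v>-1$, let $K_t(v):=Q_t^{1,v}(u>-1\text{ on }[0,t])$. By (P2) and (P1), we have
$a(t)=\|K_{t/2}\|^2$. Apply (P4) to $\phi_j$ on $[-1,\infty)$. The local martingale is
bounded on $[0,t]$ and vanishes once $u$ has reached $-1$, so
\[
\int_{-1}^\infty K_t\,\phi_j\,dv
=\E_1\big[M_t\,\phi_j(u(t));\ u>-1\text{ on }[0,t]\big]
=e^{-(\lambda_j-\lambda_0)t}\phi_j(1).
\]
Parseval's identity gives $a=\alpha(1+r)$ with
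\[
r(t)=\frac1\alpha\sum_{j\ge1}e^{-(\lambda_j-\lambda_0)t}\phi_j(1)^2\ge0 .
\]
For $t\le1$ we have $a(t)\le e^{\lambda_0t}g_t(0)\le C(\eps t)^{-1/2}$. In particular,
$\alpha\le a(1)\le C\eps^{-1/2}$. By the lower bound on $\alpha$ in Lemma~\ref{l:well},
we also get $r(t)\le Ct^{-1/2}$ for $t\le1$. For $t\ge1$, the gap
$\lambda_1-\lambda_0\ge\Lambda/10$ gives $r(t)\le e^{-\Lambda(t-1)/10}\,r(1)$. Altogether,
$r(t)\le Ct^{-1/2}e^{-t/C}$ for all $t>0$. This implies \eqref{e:r}, because
$\int_0^ts^{-1/2}(t-s)^{-1/2}\,ds=\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:k}]
\leavevmode

\step{1: The Laplace transform}
We claim that
\begin{equation}\label{e:laplace}
\hat k(z):=\int e^{(z-\lambda_0)\ell}\,k(d\ell)\le\Gamma(z)
\quad\text{for }z<\Lambda,\quad\text{with equality for }z\le0 .
\end{equation}
For $\zeta<\Lambda$, apply (P4) to $\chi_\zeta$ on $[-1,1]$. The local martingale is
nonnegative, and it is bounded if $\zeta\le0$. Since $\chi_\zeta(-1)=0$ and
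$h_v^-=h_{-v}^+$, optional stopping gives
\[
\int e^{(\zeta-\lambda_0)\ell}\,h_v^\pm(d\ell)\le\frac{\chi_\zeta(\pm v)}{\chi_\zeta(1)},
\]
and hence, by \eqref{e:k},
\[
\int\ell\,e^{(\zeta-\lambda_0)\ell}\,k(d\ell)
\le\int_{-1}^1\frac{\chi_\zeta(v)\,\chi_\zeta(-v)}{\chi_\zeta(1)^2}\,dv .
\]
Both are equalities if $\zeta\le0$. Integrating over $\zeta\in(-\infty,z)$ and using
\eqref{e:green} proves \eqref{e:laplace}.

\step{2: The three estimates}
We have $\kappa=\hat k(\lambda_0)$, and $\hat k$ is increasing. Therefore
$\Gamma(-1)\le\kappa\le\Gamma(\lambda_0)$. Now \eqref{e:mass} follows from \eqref{e:Gup}
and from \eqref{e:Glow} with $\delta=\eps$.

Since $\lambda_0+\Lambda/20<\Lambda$, Jensen's inequality, \eqref{e:Gup}, and
\eqref{e:mass} give
\[
\exp\Big(\frac{\Lambda}{20\,\kappa}\int\ell\,k(d\ell)\Big)
\le\frac{\hat k(\lambda_0+\Lambda/20)}{\kappa}\le\eps^{-C},
\]
which is \eqref{e:mean}.

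Finally, fix $\delta\in(0,1/2]$. Since $\lambda_0\ge0$,
\[
\Gamma(-\delta/\eps)=\hat k(-\delta/\eps)
\le k\big((0,\ell_\eps]\big)+\kappa\,e^{-\delta\ell_\eps/\eps}.
\]
As $\ell_\eps\to\infty$, \eqref{e:mass} and \eqref{e:Glow} show that the last term is at
most half of the left-hand side for small $\eps$. Hence
\[
\liminf_{\eps\downarrow0}\,\eps\log k\big((0,\ell_\eps]\big)
\ge-c_0-C\delta|\log\delta| .
\]
Letting $\delta\downarrow0$ gives the lower bound in \eqref{e:short}. The upper bound is
contained in \eqref{e:mass}.
\end{proof}

\end{document}
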